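\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Ov}{\mathscr{O}}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ovr}{\overline}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\TUE}{\mathrm{TUE}}
\newcommand{\disteq}{\stackrel{d}{=}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

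\title[Eigenvectors of truncated unitary matrices]{Exact laws and scaling limits for eigenvectors\\ of all truncations of unitary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the joint law of all generalized eigenvector overlaps in the truncated unitary ensemble $\TUE(N,M)$, for every $N$ and $M$. They are explicit functions of the eigenvalues and of $N$ independent uniform unit vectors of $\C^M$. This extends a formula of Dubach for $M=1$ and proves his conjecture on diagonal overlaps. We then compute the exact density of a diagonal overlap given its eigenvalue. Finally, we obtain the joint local limit of the eigenvalues and of all generalized overlaps, in the bulk and at the edge, whether $M$ is fixed or tends to infinity at an arbitrary rate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{General presentation}
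Let $U$ be Haar distributed on the unitary group $U_{N+M}$, and write
\begin{equation}\label{blocks}
U=\begin{pmatrix} G&B\\ C&D\end{pmatrix}
\end{equation}
with $G$ of size $N\times N$. The law of $G$ is denoted by $\TUE(N,M)$. For $M\geq1$, \.Zyczkowski \& Sommers \cite{ZS} showed that its eigenvalues, listed in uniformly random order, lie in the open unit disk $\D$ and have density proportional to
\begin{equation}\label{ZS}
\prod_{j<k}|\la_j-\la_k|^2\prod_{k=1}^N(1-|\la_k|^2)^{M-1}.
\end{equation}
The geometry of the eigenvectors is measured by the following quantities, due to Chalker \& Mehlig \cite{CM} for $q=1$ and to Crawford \& Rosenthal \cite{CR} in general.

\begin{definition}
Let $L_i$ (rows) and $R_i$ (columns) be left and right eigenvectors of a matrix with simple spectrum, with $L_iR_j=\delta_{ij}$. Its $q$-overlaps are
\[
\Ov_{i_1j_1\dots i_qj_q}=\prod_{l=1}^q (L_{i_l}L_{j_l}^*)(R_{j_l}^*R_{i_{l+1}}),\qquad i_{q+1}=i_1 .
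\]
\end{definition}

The diagonal overlap $\Ov_{ii}$ is the squared condition number of $\la_i$. For complex Ginibre matrices, Bourgade \& Dubach \cite{BD} and Fyodorov \cite{F18} proved that its bulk limit is an inverse gamma variable. Fyodorov also found its exact density and its edge limit, and Osman \cite{Osman} extended both limits to matrices with independent entries.

For $\TUE(N,M)$, two ranges of $M$ have been treated, both by Dubach. When $M\geq N$, the matrix $G$ has a density. In that range, \cite{D21} decomposes $\Ov_{ii}$ into conditionally independent factors, computes conditional means of $1$-overlaps, and obtains the inverse gamma limit at the origin. When $M=1$, \cite{D} expresses all $q$-overlaps through the eigenvalues and computes the mean of $\Ov_{11}$ given $\la_1$. That paper conjectures that the decomposition holds for all $M$, and asks for the scaling limits of diagonal overlaps and of $q$-overlaps. For the related weakly non-Hermitian models of chaotic scattering, mean overlaps are computed in \cite{SFPB,FM}, and the limit law of $\Ov_{11}$ for one channel in \cite{FO}.

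We remove all restrictions on $M$, prove the conjecture, and determine the local scaling limits.

\subsection*{Results}
Let $u_1,\dots,u_N$ be independent uniform unit vectors of $\C^M$, independent of the eigenvalues. Define
\begin{gather*}
b_\la(z)=\frac{1-\ovr\la z}{z-\la},\qquad \cB_k(z)=I_M+(b_{\la_k}(z)-1)u_ku_k^*,\\
\Pi_i=\cB_1(\la_i)\cdots\cB_{i-1}(\la_i)\,u_iu_i^*\,\cB_{i+1}(\la_i)\cdots\cB_N(\la_i).
\end{gather*}
The first result is proved in Section \ref{sec:gen}.

\begin{theorem}\label{thm:gen}
For all $N,M\geq1$, the overlaps of $\TUE(N,M)$ satisfy
\begin{equation}\label{main}
\Ov_{i_1j_1\dots i_qj_q}\disteq
\Tr\big(\Pi_{i_1}\Pi_{j_1}^*\cdots\Pi_{i_q}\Pi_{j_q}^*\big)
\prod_{l=1}^q\frac{(1-|\la_{i_l}|^2)(1-|\la_{j_l}|^2)}{(1-\la_{i_l}\ovr{\la_{j_l}})(1-\la_{i_{l+1}}\ovr{\la_{j_l}})},
\end{equation}
conditionally on the eigenvalues, and jointly for all $q$ and all indices.
\end{theorem}

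For $M=1$ we have $u_ku_k^*=1$, and \eqref{main} is \cite[Theorem 1]{D}. The case $q=1$, $i_1=j_1$ gives \cite[Conjecture 3]{D}.\footnote{The conjecture is printed with the numerator $-(\la_i-\ovr{\la_i})(\la_k-\ovr{\la_k})$, which is the form that \eqref{conj} takes in half-plane coordinates. Read literally in the disk, it would allow $\Ov_{ii}<1$. The identity established in the two known cases, $M=1$ and $M\geq N$, is \eqref{conj}.}

\begin{corollary}\label{cor:conj}
For all $N,M\geq1$, conditionally on the eigenvalues,
\begin{equation}\label{conj}
\Ov_{ii}\disteq\prod_{k\neq i}\Big(1+\frac{(1-|\la_i|^2)(1-|\la_k|^2)}{|\la_i-\la_k|^2}\,Y_k\Big),
\end{equation}
where the $Y_k$ are independent $\beta_{1,M-1}$ variables.
\end{corollary}

In Section \ref{sec:diag} we condition on a single eigenvalue and find the whole distribution.

\begin{theorem}\label{thm:law}
Let $N\geq2$, $M\geq1$, $z\in\D$ and $X=|z|^2$. Set
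\[
\omega(y)=\big(1-(1-X)y\big)^{N-2}(1+Xy)^{M-1}\quad\text{for }-\tfrac1X<y<\tfrac1{1-X},
\]
and $\omega=0$ elsewhere. Let $p$ be the monic orthogonal polynomial of degree two for the weight $\omega$ on the negative half-line (if $z=0$, let $p=1$). Conditionally on $\la_1=z$, the variable $(\Ov_{11}-X)^{-1}$ has density proportional to
\begin{equation}\label{density}
y\,p(y)\,\omega(y),\qquad y>0 .
\end{equation}
Moreover,
\begin{equation}\label{mean}
\E_{\la_1=z}\,\Ov_{11}=\frac{\sum_{j=0}^{N-1}(N-j)\binom{M+j-1}{j}X^j}{\sum_{j=0}^{N-1}\binom{M+j}{j}X^j}.
\end{equation}
\end{theorem}

For $M=1$, \eqref{mean} is the formula of \cite[Theorem 2]{D}. At $z=0$, \eqref{density} says that $\Ov_{11}^{-1}\disteq\beta_{2,N-1}$ for every $M$.

We turn to limits. Let $N\to\infty$, and let $M$ and $z$ depend on $N$, with $M\to m\in\{1,2,\dots,\infty\}$. By rotation invariance we take $z\in[0,1)$, and we assume $z\to z_\infty$. Put
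\[
X=z^2,\qquad \Delta=N-(N+M)X,\qquad \tau=\sqrt{NM/(N+M)}.
\]
There are three regimes, each with a scale $a_N$ and a function $c_r$ of $r\in(0,\sqrt m)$:
\[
\begin{array}{llll}
\text{(B) bulk:}& \Delta/\tau\to+\infty,& a_N=\Delta,& c_r=c\,(r^{-2}-m^{-1});\\[2pt]
\text{(S) soft edge:}& m=\infty,\ \Delta/\tau\to\delta\in\R,& a_N=\tau,& c_r=r^{-1};\\[2pt]
\text{(H) hard edge:}& m<\infty,\ N(1-X)\to\kappa\in(0,\infty),& a_N=1,& c_r=1.
\end{array}
\]
Here $c=\exp\E\log(m/\gamma_{m+1})$, and $c=1$ if $m=\infty$. Up to subsequences, the only other possibility is that the eigenvalue density at $z$ tends to zero in the local coordinate \eqref{zoom} below.

\begin{corollary}\label{cor:lim}
Conditionally on $\la_1=z$, the variable $a_N/(\Ov_{11}-X)$ converges in total variation. In regime {\rm(B)} the limit is $\gamma_2$. In regimes {\rm(S)} and {\rm(H)} the limit is given by \eqref{density} with, respectively,
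\[
\omega(y)=e^{-\delta y-y^2/2}\qquad\text{and}\qquad\omega(y)=e^{-\kappa y}(1+y)^{m-1}\mathbf 1_{y>-1},
\]
and with $p$ defined from $\omega$ as before.
\end{corollary}

The bulk case confirms a prediction made in \cite{D21}. To describe the limit of all $q$-overlaps, let $T(\la,u)$ be the upper-triangular matrix with entries
\begin{equation}\label{T}
T_{kk}=\la_k,\qquad T_{jk}=\sigma_j\sigma_k\,u_j^*A_{j+1}\cdots A_{k-1}u_k\quad(j<k),
\end{equation}
where $\sigma_k=\sqrt{1-|\la_k|^2}$ and $A_k=I-(1+\ovr{\la_k})u_ku_k^*$. We will see that it is a Schur form of $G$. Rescale the eigenvalues around $z$ by
\begin{equation}\label{zoom}
\ze_k=\sqrt M\,\phi(\la_k),\qquad\phi(\la)=\frac{\la-z}{1-z\la},
\end{equation}
and relabel them so that $|\ze_1|<|\ze_2|<\cdots$. These points converge to a determinantal process $(\ze_k^\infty)_{k\geq1}$, recalled in Lemma \ref{lem:points}. Let $\mathcal T$ be the following infinite upper-triangular matrix with diagonal $\ze^\infty$. If $m=\infty$, its entries above the diagonal are independent standard complex Gaussians. If $m<\infty$, then $\mathcal T=\sqrt m\,T(\ze^\infty/\sqrt m,u)$, for independent uniform unit vectors $u_k\in\C^m$. In both cases the additional variables are independent of $\ze^\infty$.

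Let $\Ov^{[r]}$ denote the overlaps of the finite corner of $\mathcal T$ indexed by $\{k:|\ze_k^\infty|\leq r\}$. Set $g(\ze)=(1+z_\infty\ze/\sqrt m)^{-1}$ in regime (B) with $m<\infty$, and $g=1$ otherwise. Section \ref{sec:lim} establishes the following.

\begin{theorem}\label{thm:lim}
In each of the regimes {\rm(B)}, {\rm(S)}, {\rm(H)}, the limits
\[
\Ov^\infty_{i_1j_1\dots i_qj_q}=\lim_{r\uparrow\sqrt m}c_r^{\,q}\,\Ov^{[r]}_{i_1j_1\dots i_qj_q}
\]
exist in probability, and $0<\Ov_{ii}^\infty<\infty$ almost surely. The overlaps of $\TUE(N,M)$ satisfy
\[
a_N^{-q}\,\Ov_{i_1j_1\dots i_qj_q}\xrightarrow[N\to\infty]{d}\Ov^\infty_{i_1j_1\dots i_qj_q}\prod_{l=1}^qg(\ze^\infty_{i_l})\ovr{g(\ze^\infty_{j_l})},
\]
jointly for all $q$ and all fixed indices, and jointly with the convergence of $(\ze_k)$ to $(\ze_k^\infty)$.
\end{theorem}

For fixed $N$, $\sqrt M\,G$ tends to a complex Ginibre matrix as $M\to\infty$. Since $M$ may grow arbitrarily fast, Theorem \ref{thm:lim} therefore also gives the joint local limit of Ginibre overlaps, for which we know of no earlier description.

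\subsection*{Methods and open questions}
The factorization behind Theorem \ref{thm:gen} is the classical Blaschke--Potapov product \cite{Potapov}; what we prove is that its directions are independent and uniform. Characteristic functions of Haar matrices were studied, in other coordinates, in \cite{Krishnapur,Neretin}. The use of the Kac--Rice formula for eigenvectors follows Fyodorov \cite{F25}, and it is what lets us work without a density for $G$. The column recursion of Section \ref{sec:lim} comes from \cite{CM,BD}, and the separation of near and distant eigenvalues was used for $\Ov_{11}$ at the origin in \cite{D21}.

Theorem \ref{thm:lim} is local: it does not cover overlaps between eigenvalues that lie in different windows \eqref{zoom}. Nor do we treat orthogonal or symplectic truncations.

\medskip
\noindent\textit{Notation:} $\gamma_a$ and $\beta_{a,b}$ are standard gamma and beta variables, with $\beta_{1,0}=1$. We write $\D_s=\{\la:|\la|^2<s\}$. The ensemble $\TUE(n,0)$ is the Haar measure on $U_n$.

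\section{Generalized overlaps as functions of eigenvalues and directions}\label{sec:gen}

The characteristic function of a unitary matrix \eqref{blocks} is the $M\times M$ matrix
\[
S_U(z)=D+C(z-G)^{-1}B.
\]
The first lemma shows that its residues determine the overlaps.

\begin{lemma}\label{lem:res}
If $G$ has simple spectrum and $S_i$ is the residue of $S_U$ at $\la_i$, then
\[
\Tr\big(S_{i_1}S_{j_1}^*\cdots S_{i_q}S_{j_q}^*\big)=\Ov_{i_1j_1\dots i_qj_q}\prod_{l=1}^q(1-\la_{i_l}\ovr{\la_{j_l}})(1-\la_{i_{l+1}}\ovr{\la_{j_l}}).
\]
\end{lemma}

\begin{proof}
We have $S_i=CR_iL_iB$. Since $BB^*=I-GG^*$ and $C^*C=I-G^*G$,
\[
L_iBB^*L_j^*=(1-\la_i\ovr{\la_j})L_iL_j^*,\qquad R_j^*C^*CR_i=(1-\la_i\ovr{\la_j})R_j^*R_i .
\]
The trace is a product of such terms.
\end{proof}

We use the Kac--Rice formula in the following form.

\begin{lemma}\label{lem:KR}
Let $U$ be Haar distributed and $\Omega\subset\C^d$ open. Let $f_U:\Omega\to\C^d$ be holomorphic, with $f_U(x)$ continuous in $(U,x)$, and put $J=|\det\partial_xf_U(x)|^2$. Suppose that, for $(x,y)$ near $\Omega\times\{0\}$, the vector $f_U(x)$ has a density $\varrho_x(y)$, and that this density and the conditional law of $U$ given $f_U(x)=y$ are continuous in $(x,y)$. Then, for measurable $F\geq0$,
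\[
\E\sum_{x:\,f_U(x)=0,\ J\neq0}F(U,x)=\int_\Omega\varrho_x(0)\,\E\big[F(U,x)J\mid f_U(x)=0\big]\,\dd x .
\]
\end{lemma}

\begin{proof}
Let $F$ be continuous with compact support in $\{J\neq0\}$. The area formula gives the identity at almost every small level $y$ in place of $0$. The right side is continuous in $y$ by assumption. So is the left side, by the inverse function theorem, since the number of solutions in the support of $F$ is uniformly bounded. Thus at $y=0$ the two sides define the same Radon measure on $\{J\neq0\}$.
\end{proof}

In both of our applications the hypotheses follow from a standard fact. If $U$ is Haar on $U_{n+M}$ and $\mathbf a$ is a unit vector, the first $n$ coordinates of $\mathbf b=U\mathbf a$ have density proportional to
\begin{equation}\label{sphere}
(1-\|y\|^2)^{M-1},\qquad\|y\|<1 .
\end{equation}
Given these, the last $M$ coordinates are uniform on a sphere. Given $\mathbf b$, the restriction of $U$ to $\mathbf a^\perp$ is a Haar isometry onto $\mathbf b^\perp$.

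Let $E_k\in U_{N+M}$ act on the coordinates $k,N+1,\dots,N+M$ by the unitary matrix
\[
\begin{pmatrix}\la_k&\sigma_ku_k^*\\ \sigma_ku_k&A_k\end{pmatrix},
\]
and fix the other coordinates. Call two unitary matrices \emph{equivalent} if they are conjugate under $U_N\oplus I_M$. Equivalent matrices have the same overlaps.

\begin{proposition}\label{prop:schur}
Let $U$ be Haar on $U_{N+M}$. The following hold up to equivalence.
\begin{enumerate}
\item[(i)] $(\la_1,U)$ is distributed as $(\la_1,E_1(1\oplus U'))$, where $(\la_1,u_1,U')$ has law proportional to
\[
(1-|\la_1|^2)^{M-1}|\det(\la_1-G')|^2\,\dd^2\la_1\,\dd u_1\,\dd U'.
\]
Here $\dd u_1$ is uniform, $\dd U'$ is Haar on $U_{N-1+M}$, and $G'$ is the corner of $U'$ of size $N-1$.
\item[(ii)] $(\la,U)$ is distributed as $(\la,E_1\cdots E_N(I_N\oplus W))$, where $\la$ has density \eqref{ZS}, the $u_k$ are uniform, $W$ is Haar on $U_M$, and all of these are independent.
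\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:KR} to $f_U(\la,v')=Gv-\la v$, where $\la\in\D$ and $v=(1,v')\in\C^N$. Almost surely the spectrum is simple and, by unitary invariance, no eigenvector has first coordinate zero. So the zeros of $f_U$ correspond bijectively to the eigenvalues.

At a zero, the differential has columns $-v,(G-\la)e_2,\dots,(G-\la)e_N$. Computing in the basis $(v,e_2,\dots,e_N)$ gives $J=|\det(\la-G')|^2$, where $G'$ is the map induced by $G$ on $\C^N/\C v$. By \eqref{sphere}, the density at $0$ is proportional to $\|v\|^{-2N}(1-|\la|^2)^{M-1}$.

Condition on $f_U=0$ and conjugate so that $v/\|v\|$ becomes $e_1$. The first column of $U$ is then that of $E_1$, with $\la_1=\la$ and $u_1$ uniform. Hence $E_1^{-1}U=1\oplus U'$, with $U'$ Haar and independent of $u_1$. This law does not depend on $v'$, and integrating over $v'$ proves (i).

For (ii), apply (i) to the Haar measure $\dd U'$ and iterate. This is legitimate because the weight $|\det(\la_1-G')|^2=\prod_{k>1}|\la_1-\la_k|^2$ is invariant under equivalence of $U'$, and because $1\oplus U_{N-1}\oplus I_M$ commutes with $E_1$. The successive weights multiply to \eqref{ZS}.
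\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
In block form,
\begin{equation}\label{step}
E_1(1\oplus U')=\begin{pmatrix}\la_1&\sigma_1u_1^*C'&\sigma_1u_1^*D'\\0&G'&B'\\ \sigma_1u_1&A_1C'&A_1D'\end{pmatrix}.
\end{equation}
The characteristic function of this matrix is
\[
\Big(A_1+\frac{\sigma_1^2}{z-\la_1}u_1u_1^*\Big)S_{U'}(z)=\cB_1(z)S_{U'}(z).
\]
By induction, $E_1\cdots E_N(I_N\oplus W)$ has upper-left corner $T(\la,u)$ and characteristic function $\cB_1(z)\cdots\cB_N(z)W$. The residue at $\la_i$ is $(1-|\la_i|^2)\Pi_iW$. By Lemma \ref{lem:res}, the overlaps of $T(\la,u)$ equal the right side of \eqref{main}. Proposition \ref{prop:schur}(ii) concludes the proof.
\end{proof}

The next proof, and much of Section \ref{sec:lim}, use the identity
\begin{equation}\label{bb}
b_\la(v)\ovr{b_\la(v')}-1=\frac{(1-|\la|^2)(1-v\ovr{v'})}{(v-\la)\ovr{(v'-\la)}} .
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
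By exchangeability, take $i=1$. Let $v_k=u_1^*\cB_2(\la_1)\cdots\cB_k(\la_1)$, so that $\Ov_{11}\disteq\|v_N\|^2$. Then
\[
\|v_k\|^2=\|v_{k-1}\|^2\Big(1+\big(|b_{\la_k}(\la_1)|^2-1\big)Y_k\Big),\qquad Y_k=\frac{|v_{k-1}u_k|^2}{\|v_{k-1}\|^2}.
\]
Given the eigenvalues and $u_1,\dots,u_{k-1}$, the variable $Y_k$ has law $\beta_{1,M-1}$. Now apply \eqref{bb}.
\end{proof}

We end the section with an invariance property.

\begin{lemma}\label{lem:mob}
For fixed distinct $\la_1,\dots,\la_N\in\D$ and $\phi$ as in \eqref{zoom}, the overlaps of $T(\la,u)$ and those of $T(\phi(\la),u)$ have the same joint law.
\end{lemma}

\begin{proof}
Let $\nu_k=(1-z\la_k)/(1-z\ovr{\la_k})$, and let $V_k$ be the unitary matrix $I+(\nu_k-1)u_ku_k^*$. One checks that $b_{\phi(\la_k)}(\phi(\la_i))=\nu_kb_{\la_k}(\la_i)$. So applying $\phi$ replaces $\cB_k(\la_i)$ by $\cB_k(\la_i)V_k$. Also $u_iu_i^*=\ovr{\nu_i}\,u_iu_i^*V_i$. Moving all the $V_k$ to the right, we see that $\Pi_i$ is replaced by $\ovr{\nu_i}\,\tilde\Pi_iV_1\cdots V_N$, where $\tilde\Pi_i$ is built from $\la$ and the vectors $\tilde u_k=V_1\cdots V_{k-1}u_k$. These vectors are again independent and uniform. The scalar factor in \eqref{main} is multiplied by $\prod_l\nu_{i_l}\ovr{\nu_{j_l}}$, which cancels the phases.
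\end{proof}

\section{The distribution of diagonal overlaps}\label{sec:diag}

\subsection{An exact computation}
We need the case of fourth moments in a theorem of Fyodorov \& Khoruzhenko \cite[Theorem 1(i)]{FK}: if $V$ is Haar on $U_k$ and $A$ is a $k\times k$ matrix, then
\begin{equation}\label{FK}
\E|\det(z-AV)|^4=C_k\int_0^\infty\!\!\int_0^\infty(s_1-s_2)^2\prod_{j=1}^2\frac{\det(|z|^2+s_jAA^*)}{(1+s_j)^{k+4}}\,\dd s_j ,
\end{equation}
where $C_k$ depends only on $k$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
Put $n=N-1$. By Proposition \ref{prop:schur}(i), conditioning on $\la_1=z$ amounts to using \eqref{step}, with the Haar measure of $U'$ weighted by $|\det(z-G')|^2$. There $R_1=e_1$ and $L_1=(1,\sigma_1u_1^*C'(z-G')^{-1})$. We may transpose $U'$ and rotate its last $M$ coordinates without changing its law. Thus $\Ov_{11}$ is distributed as
\[
O=1+(1-X)t,\qquad t=\|\psi\|^2,\qquad\psi=(z-G')^{-1}B'e,
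\]
where $e$ is the first basis vector of $\C^M$.

The vector $\psi$ is the zero of $f(\psi)=(G'-z)\psi+B'e$, for which $J=|\det(z-G')|^2$. Apply \eqref{sphere} with $\mathbf a=(\psi,e)/\sqrt{1+t}$. The density of $f(\psi)$ at $0$ is proportional to
\[
(1+t)^{-n}\Big(1-\frac{Xt}{1+t}\Big)^{M-1}=(1+t)^{-n-M+1}O^{M-1}.
\]
By Lemma \ref{lem:KR}, under the weighted measure $\psi$ has density proportional to
\begin{equation}\label{psi}
(1+t)^{-n-M+1}O^{M-1}\,\E\big[|\det(z-G')|^4\mid f(\psi)=0\big],
\end{equation}
where $\E$ refers to the Haar measure.

Given $f(\psi)=0$, the first $n$ coordinates of $\mathbf b=U'\mathbf a$ are $z\psi/\sqrt{1+t}$, and $U'$ is the sum of $\mathbf b\mathbf a^*$ and a Haar isometry from $\mathbf a^\perp$ to $\mathbf b^\perp$. The orthogonal projections of $\C^n\oplus0$ into $\mathbf a^\perp$ and $\mathbf b^\perp$ have polar decompositions with positive parts
\[
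\Sigma_a=\Big(I-\frac{\psi\psi^*}{1+t}\Big)^{1/2},\qquad\Sigma_b=\Big(I-\frac{X\psi\psi^*}{1+t}\Big)^{1/2}.
\]
Therefore $G'=z(I-\Sigma_a^2)+\Sigma_b\tilde G\Sigma_a$, with $\tilde G$ distributed as $\TUE(n,M-1)$. Equivalently,
\[
z-G'=\Sigma_a\big(z-\Sigma_a^{-1}\Sigma_b\tilde G\big)\Sigma_a .
\]
Here $\det\Sigma_a^2=(1+t)^{-1}$, and $\Sigma_a^{-1}\Sigma_b$ is unitarily conjugate to $\diag(\sqrt O,1,\dots,1)$. Integrating \eqref{psi} over spheres, we find that the law of $t$ is proportional to
\begin{equation}\label{tlaw}
\frac{t^{N-2}\,O^{M-1}\,\dd t}{(1+t)^{N+M+2}}\times\E\big|\det\big(z-\diag(\sqrt O,1,\dots,1)\tilde G\big)\big|^4 .
\end{equation}

Let $y=(O-X)^{-1}$, so that $O=(1+Xy)/y$ and $1+t=((1-X)y)^{-1}$. The first factor of \eqref{tlaw} becomes a constant times $y^3\omega(y)\,\dd y$. If $z=0$, the second factor is proportional to $O^2=y^{-2}$, and \eqref{density} follows. If $z\neq0$, use \eqref{FK} with $k=N+M-2$ and $A=\diag(\sqrt O,1,\dots,1)\oplus0_{M-1}$. The second factor is proportional to
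\[
\int_0^\infty\!\!\int_0^\infty(s_1-s_2)^2\prod_{j=1}^2\frac{(X+s_jO)(X+s_j)^{N-2}}{(1+s_j)^{N+M+2}}\,\dd s_j .
\]
Substitute $1+s_j=(1+Xy_j)^{-1}$, with $-1/X<y_j<0$. Then
\[
X+s_j=X\,\frac{1-(1-X)y_j}{1+Xy_j},\qquad X+s_jO=\frac{X(y-y_j)}{y(1+Xy_j)},
\]
and the integral becomes a constant times
\[
y^{-2}\int_{-1/X}^0\int_{-1/X}^0(y-y_1)(y-y_2)(y_1-y_2)^2\omega(y_1)\omega(y_2)\,\dd y_1\dd y_2 .
\]
By Heine's formula this is proportional to $y^{-2}p(y)$, which proves \eqref{density}.

For the mean, $U'(\psi,e)=(z\psi,S_{U'}(z)e)$ shows that $O=\|S_{U'}(z)e\|^2$. Expanding in minors, and using a Schur complement for the second identity,
\begin{align*}
\det(G'-z)&=\sum_{I\subset\{1,\dots,n\}}(-z)^{n-|I|}\det U'_{I,I},\\
\det(G'-z)\,S_{U'}(z)_{l1}&=\sum_{I\subset\{1,\dots,n\}}(-z)^{n-|I|}\det U'_{I\cup\{n+l\},\,I\cup\{n+1\}} .
\end{align*}
Under the Haar measure, minors with different row sets are orthogonal, and a minor of size $k$ has mean square $\binom{n+M}{k}^{-1}$. Hence
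\[
\E_{\la_1=z}\,\Ov_{11}=\frac{M\sum_k\binom nk\binom{n+M}{k+1}^{-1}X^{n-k}}{\sum_k\binom nk\binom{n+M}{k}^{-1}X^{n-k}},
\]
which is \eqref{mean} after setting $j=n-k$.
\end{proof}

\subsection{Application to limit laws}

\begin{proof}[Proof of Corollary \ref{cor:lim}]
The rescaled variable has a density of the form \eqref{density}, with weight $\omega_N(y)=\omega(y/a_N)$ and the corresponding polynomial $p_N$. In (B) and (S) we have $a_N\to\infty$. Since $N(1-X)^2+MX^2=\tau^2+\Delta^2/(N+M)$, Taylor's formula gives, locally uniformly in $y\in\R$,
\[
\log\omega_N(y)=-\frac{\Delta}{a_N}y-(1+o(1))\Big(\tau^2+\frac{\Delta^2}{N+M}\Big)\frac{y^2}{2a_N^2}+o(1).
\]
So $\omega_N(y)\to e^{-y}$ in (B), and $\omega_N$ tends to the stated weight in (S). In (H) the convergence for $y\neq-1$ is immediate.

Each $\omega_N$ is log-concave with $\omega_N(0)=1$. Hence, on any half-line on which the limit decays, the $\omega_N$ obey a common exponential bound for large $N$. In (S) and (H) all moments on both half-lines therefore converge. So $p_N$ converges, and so do the normalized densities, in $L^1$.

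In (B) it remains to prove that $p_N/p_N(0)\to1$, that is, that the zeros of $p_N$ go to infinity. If $-s_0$ is a zero, orthogonality gives a nonzero real affine function $\ell$ with
\[
\int_0^\infty(s-s_0)\ell(s)^2\omega_N(-s)\,\dd s=0 .
\]
Given $K>0$, choose $K'>K$ so large that the quadratic form $\ell\mapsto\int_0^{K'}(s-K)\ell(s)^2e^s\,\dd s$ is positive definite on affine functions. For large $N$ it stays so when $e^s$ is replaced by $\omega_N(-s)$. The range $s>K'$ adds a nonnegative term, so $s_0>K$.
\end{proof}

\section{The limit of generalized overlaps}\label{sec:lim}

We order the Schur form by distance to $z$. Right eigenvectors then depend only on a corner of bounded size. Left eigenvectors involve the whole matrix, and the task is to show that the distant eigenvalues multiply their scalar products by an explicit factor.

\subsection{The eigenvalues in local coordinates}
Let $\beta=\beta_{N,M+1}$, and let $Q$ be the polynomial given on $[0,1]$ by
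\begin{equation}\label{Q}
Q(x)=(1-x)^{M+1}\sum_{j<N}\binom{M+j}{j}x^j=\PP\big(\mathrm{Bin}(N+M,x)<N\big)=\PP(\beta>x).
\end{equation}
For $w\in\D_M$ write $\hat w=\phi^{-1}(w/\sqrt M)$. By \eqref{ZS} and a change of variables, the $\ze_k$ form a determinantal projection process with correlation kernel
\[
K_M(w,w')\,Q\big(\hat w\,\ovr{\hat w'}\big),\qquad K_M(w,w')=\frac{\big[(1-|w|^2/M)(1-|w'|^2/M)\big]^{(M-1)/2}}{\pi(1-w\ovr{w'}/M)^{M+1}}.
\]
Its intensity $\rho$ satisfies
\begin{equation}\label{rho}
\rho(w)=\frac{Q(|\hat w|^2)}{\pi(1-|w|^2/M)^2}\leq\frac1{\pi(1-|w|^2/M)^2}.
\end{equation}
We write $K_\infty=\lim K_M$ for the Ginibre kernel.

Put $x=|\hat w|^2$, $\mu=w/\sqrt M$ and $\Delta_x=N-(N+M)x$. Then
\begin{equation}\label{xw}
M+\Delta_x=(N+M)(1-x)=(M+\Delta)\frac{1-|\mu|^2}{|1+z\mu|^2},\qquad Mx=\tau^2-\frac{M\Delta_x}{N+M}.
\end{equation}
It follows that, locally uniformly in $w\in\D_m$,
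\begin{equation}\label{Dx}
\begin{array}{ll}
\text{(B)}&\Delta_x/\Delta\to(1-|w|^2/m)\,|g(w)|^2,\\[2pt]
\text{(S)}&\Delta_x/\tau\to\delta-2\re w,\quad Mx/\tau^2\to1,\\[2pt]
\text{(H)}&N(1-x)\to\kappa(1-|\mu|^2)/|1+\mu|^2 .
\end{array}
\end{equation}
For $m<\infty$ this is immediate. For $m=\infty$, use $\Delta-\Delta_x=(M+\Delta)(2z\re\mu+O(1/M))$, together with $MX\leq\tau^2$ in (B), and with $MX\sim\tau^2$, $\Delta=o(M)$ in (S).

We also record two standard facts about $\beta$:
\begin{equation}\label{beta}
(N+M)(\beta-x)=\Delta_x+\tau\xi,\qquad\frac{(N+M)(1-\beta)}{M}\xrightarrow{d}\frac{\gamma_{m+1}}m .
\end{equation}
Here $\xi$ is bounded in $L^2$. If $m=\infty$, then $\xi$ is asymptotically standard normal and $\gamma_{m+1}/m$ is read as $1$.

The following \emph{diagonal principle} is used twice. If positive semidefinite kernels on a disk, holomorphic in $(w,\ovr{w'})$, converge locally uniformly on the diagonal, then they converge locally uniformly, with all derivatives. Indeed they are locally bounded by Cauchy--Schwarz, so Montel's theorem applies, and such a function is determined by its diagonal values.

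The limit processes in the next lemma are known \cite{ZS,Krishnapur,ABKN}. We include the proof because $M$ and $z$ vary arbitrarily here.

\begin{lemma}\label{lem:points}
The function $Q(\hat w\,\ovr{\hat w'})$ converges locally uniformly on $\D_m^2$, with all derivatives, to a limit $Q_\infty(w,w')$. In {\rm(B)}, {\rm(S)}, {\rm(H)} respectively, this limit is
\[
1,\qquad\Phi(\delta-w-\ovr{w'}),\qquad\Phi_{m+1}\Big(\frac{\kappa(m-w\ovr{w'})}{(\sqrt m+w)(\sqrt m+\ovr{w'})}\Big),
\]
where $\Phi$ and $\Phi_{m+1}$ are the analytically continued distribution functions of a standard normal variable and of $\gamma_{m+1}$. The sequence $(\ze_k)$ converges in distribution to the points $(\ze_k^\infty)_{k\geq1}$, ordered by modulus, of the determinantal process on $\D_m$ with kernel $K_mQ_\infty$.
\end{lemma}

\begin{proof}
On the diagonal, use \eqref{Q}, \eqref{Dx} and \eqref{beta}. Then apply the diagonal principle to $Q(\hat w\,\ovr{\hat w'})(1-w\ovr{w'}/M)^{-M-1}$. Locally uniform convergence of kernels implies convergence of the processes. The limit has almost surely distinct moduli. It has infinitely many points, because its intensity has infinite mass and the variance of a count is at most its mean. So the ordered points converge.
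\end{proof}

\subsection{The contribution of distant eigenvalues}
For $|w|,|w'|<r<|\ze|<\sqrt M$, define
\[
\theta_{w,w'}(\ze)=\frac{(1-|\ze|^2/M)(1-w\ovr{w'}/M)}{(w-\ze)\ovr{(w'-\ze)}}=\frac{b_{\hat\ze}(\hat w)\ovr{b_{\hat\ze}(\hat w')}-1}{M},
\qquad F_r(w,w')=\int_{|\ze|>r}\theta_{w,w'}\,\rho .
\]
The second expression follows from \eqref{bb}, both sides of which are invariant under automorphisms of $\D$. It shows that $1+\theta_{w,w'}(\ze)$ and $e^{F_r(w,w')}$ are positive semidefinite kernels in $(w,w')$.

From now on, the \emph{double limit} means $N\to\infty$ followed by $r\uparrow\sqrt m$, with a $\limsup$ in $N$ for error terms. To evaluate $F_r$ we need one exact integral. For $v\in\D$ and a disk $\Omega\ni v$, let
\[
\fm_v(\dd\la)=\frac{(1-|v|^2)\,\dd^2\la}{\pi|v-\la|^2(1-|\la|^2)},\qquad
\fm_v^*(\Omega)=\lim_{\eps\to0}\Big(\fm_v\{\la\in\Omega:|b_\la(v)|<1/\eps\}+\log\eps^2\Big).
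\]
Both are invariant when an automorphism of $\D$ is applied to $v$ and to the set.

\begin{lemma}\label{lem:disk}
With $x=|v|^2$,
\[
\fm_v(\D_s)=\log\frac{x(1-s)}{x-s}\quad(s<x),\qquad\fm_v^*(\D_s)=\log\frac{s-x}{1-s}\quad(x<s<1).
\]
\end{lemma}

\begin{proof}
The mean of $|v-\la|^{-2}$ on the circle $|\la|^2=s$ is $|s-x|^{-1}$. So both left sides have derivative $(1-x)/((1-s)|s-x|)$ in $s$. This gives the first formula, and the second up to a constant.

To find the constant, take $v\geq0$ and map $\la$ to $(\la-v)/(1-v\la)$. The image of $\D_s$ has a boundary $t(\alpha)e^{\mathrm i\alpha}$, with $1-t^2=(1-s)|1+vte^{\mathrm i\alpha}|^2/(1-x)$. In polar coordinates, as $s\to1$,
\[
\fm_v^*(\D_s)=\int_0^{2\pi}\log\frac{t(\alpha)^2}{1-t(\alpha)^2}\,\frac{\dd\alpha}{2\pi}=\log\frac{1-x}{1-s}+o(1),
\]
because $\log|1+ve^{\mathrm i\alpha}|$ has mean zero. So the constant vanishes.
\end{proof}

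\begin{proposition}\label{prop:F}
In the double limit, $e^{F_r(w,w')}/(a_Nc_r)\to g(w)\ovr{g(w')}$ locally uniformly on $\D_m^2$.
\end{proposition}

\begin{proof}
By the diagonal principle it suffices to take $w=w'$.

In (H), \eqref{Q} gives $Q(x)\leq\min(1,(N+M)(1-x))$. By \eqref{xw}, with $\mu=\ze/\sqrt m$, we get $Q(|\hat\ze|^2)\leq C(1-|\mu|^2)^{1/2}|1+\mu|^{-1}$. Near the boundary, $\theta_{w,w}\rho$ is thus at most $C(1-|\mu|^2)^{-1/2}|1+\mu|^{-1}$. This is integrable, so $F_r\to0$.

For (B) and (S), write $\fm=\fm_{\hat w}$, $x=|\hat w|^2$ and $\Omega=\{\hat\ze:|\ze|\leq r\}$. By \eqref{Q} and \eqref{rho}, $F_r(w,w)=\E\,\fm(\D_\beta\setminus\Omega)$. Now
\[
\fm(\D_s\setminus\Omega)=\begin{cases}\fm(\D_s)-\fm(\D_s\cap\Omega),&s<x,\\ \fm^*(\D_s)-\fm^*(\Omega)+\fm(\Omega\setminus\D_s),&s>x,\end{cases}
\]
and $\fm^*(\Omega)=\log\frac{r^2-|w|^2}{M-r^2}$ by Lemma \ref{lem:disk} and invariance. Let $\Xi=M(\beta-x)/(1-\beta)$. Using Lemma \ref{lem:disk} again and taking expectations, we obtain, for any $a>0$,
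\begin{equation}\label{Fexact}
\begin{split}
F_r(w,w)={}&\log a+\E\Big[\sgn(\Xi)\log\frac{|\Xi|}a\Big]+\PP(\beta<x)\log\frac{Mx}{a^2}\\
&-Q(x)\log\frac{r^2-|w|^2}{1-r^2/M}-\int_\Omega\big(Q(|\la|^2)-Q(x)\big)\,\fm(\dd\la).
\end{split}
\end{equation}
The third term is read as $0$ if $x=0$. We take $a=\Delta_x$ in (B) and $a=\tau$ in (S). We let $w$ vary along a convergent sequence as $N\to\infty$, which gives local uniformity.

The last two terms of \eqref{Fexact} converge by the $C^1$ convergence in Lemma \ref{lem:points}. We may also pass to the limit in the expectation. Indeed, $\Xi/a$ is the quotient of $(N+M)(\beta-x)/a$ by $(N+M)(1-\beta)/M$. By \eqref{beta}, these are log-concave variables converging in distribution to almost surely nonzero limits. A log-concave density with mean $y_0$ and standard deviation $\varsigma$ is at most $C\varsigma^{-1}e^{-|y-y_0|/(C\varsigma)}$, for a universal $C$. So both variables have bounded second moments and uniformly bounded densities near $0$. Hence $\log|\Xi/a|$ is bounded in $L^2$.

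In (B), the expectation tends to $\E\log(m/\gamma_{m+1})=\log c$. Let $\eps=Mx/\Delta_x^2\leq\tau^2/\Delta_x^2\to0$. Chebyshev's inequality for the binomial variable in \eqref{Q} gives
\[
\PP(\beta<x)\leq\frac{x(M+\Delta_x)}{\Delta_x^2}\leq\eps+\sqrt\eps,
\]
so the third term of \eqref{Fexact} tends to $0$. Since $Q_\infty=1$, \eqref{Dx} yields
\[
\frac{e^{F_r(w,w)}}{\Delta}\xrightarrow[N\to\infty]{}c_r\,|g(w)|^2\,\frac{1-|w|^2/m}{1-|w|^2/r^2},
\]
and the last quotient tends to $1$ as $r\uparrow\sqrt m$.

In (S), the third term tends to $0$ by \eqref{Dx}, and $\Xi/\tau$ converges to a normal variable $Z$ of mean $\delta-2\re w$ and variance $1$. So $F_r(w,w)-\log\tau$ tends to
\[
\E[\sgn(Z)\log|Z|]-\PP(Z>0)\log(r^2-|w|^2)+\int_{|\ze|\leq r}\frac{\PP(Z>0)-\PP(Z>2\re(\ze-w))}{\pi|\ze-w|^2}\,\dd^2\ze .
\]
Centering the disk of integration at $w$ costs $O(1/r)$. In polar coordinates the integral is then
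\[
\E\Big[\frac{\sgn Z}\pi\int_{-\pi/2}^{\pi/2}\log_+\frac{2r\cos\alpha}{|Z|}\,\dd\alpha\Big]=\E\Big[\sgn(Z)\log\frac r{|Z|}\Big]+o(1)\qquad(r\to\infty),
\]
since $\int_{-\pi/2}^{\pi/2}\log(2\cos\alpha)\,\dd\alpha=0$. As $\E\sgn Z=2\PP(Z>0)-1$, the three terms add up to $-\log r+o(1)$.
\end{proof}

We next replace this mean by the random product it approximates. For $|\ze_i|,|\ze_j|<r$ put
\[
\theta_{ij}^k=\theta_{\ze_i,\ze_j}(\ze_k),\qquad\Lambda_{ij}=\prod_{|\ze_k|>r}(1+\theta_{ij}^k),\qquad\eta=\sum_{|\ze_k|>r}\big((\theta_{ii}^k)^2+(\theta_{jj}^k)^2\big).
\]

\begin{lemma}\label{lem:conc}
Fix $i,j$. In the double limit, $\eta\to0$ and $\Lambda_{ij}/\big(a_Nc_r\,g(\ze_i)\ovr{g(\ze_j)}\big)\to1$ in probability.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:points} we may restrict to the event $|\ze_i|,|\ze_j|\leq r_0$, where $r_0<\sqrt m$ is fixed. Fix $r_1\in(r_0,\sqrt m)$. For $|w|,|w'|\leq r_1$, $r$ close enough to $\sqrt m$ and $|\ze|>r$, we have $|\theta_{w,w'}(\ze)|\leq C(1-|\ze|^2/M)|\ze|^{-2}$. By \eqref{rho},
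\begin{equation}\label{L2}
\E\sum_{|\ze_k|>r}\ \sup_{|w|,|w'|\leq r_1}|\theta_{w,w'}(\ze_k)|^2\leq C\,(r^{-2}-M^{-1}),
\end{equation}
which vanishes in the double limit. Hence $\eta\to0$ and $\Lambda_{ij}\exp(-\sum_{|\ze_k|>r}\theta_{ij}^k)\to1$ in probability.

For a determinantal process with Hermitian kernel, $\operatorname{Var}\sum_kf(\ze_k)\leq\int|f|^2\rho$. So the function
\[
\sum_{|\ze_k|>r}\theta_{w,w'}(\ze_k)-F_r(w,w')
\]
has mean square at most the right side of \eqref{L2} when $|w|=|w'|=r_1$. It is holomorphic in $(w,\ovr{w'})$. By Cauchy's formula, its supremum over $|w|,|w'|\leq r_0$ tends to $0$ in probability. We conclude by Proposition \ref{prop:F}.
\end{proof}

\subsection{Application to generalized overlaps}
By Proposition \ref{prop:schur}(ii) and Lemma \ref{lem:mob}, we may compute the overlaps from $T=T(\ze/\sqrt M,u)$, with $u$ independent of $\ze$. This remains true for the labelling by modulus: by exchangeability, relabelling amounts to conditioning on an event that depends only on the eigenvalues.

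Normalize the eigenvectors of $T$ so that $L_i$ and $R_i$ have $i$th coordinate $1$. Let $L_i^{(k)}$ consist of the first $k$ coordinates of $L_i$, and set $H_{ij}^{(k)}=L_i^{(k)}L_j^{(k)*}$. Let $n=n_r$ be the number of points with $|\ze_k|\leq r$, and let $\mathcal F_k$ be generated by all the points and by $u_1,\dots,u_k$.

\begin{lemma}\label{lem:mart}
If $i,j\leq n$ and $\Lambda_{ij}\neq0$, then
\[
\E\Big[\big|H_{ij}^{(N)}/\Lambda_{ij}-H_{ij}^{(n)}\big|^2\ \Big|\ \mathcal F_n\Big]\leq\eta\,e^\eta\,\frac{\Lambda_{ii}\Lambda_{jj}}{|\Lambda_{ij}|^2}\,H_{ii}^{(n)}H_{jj}^{(n)} .
\]
\end{lemma}

\begin{proof}
Let $T_k$ be the corner of $T$ of size $k$. Let $B_k$ be the $k\times M$ matrix with rows $\sigma_lu_l^*A_{l+1}\cdots A_k$, where $\sigma_l$ and $A_l$ are formed from $\ze_l/\sqrt M$. These are the upper blocks of the unitary matrix $E_1\cdots E_k\in U_{k+M}$, so $B_kB_k^*=I-T_kT_k^*$. By \eqref{T}, the $k$th column of $T$ above the diagonal is $\sigma_kB_{k-1}u_k$. For $k>n$, the $k$th coordinate of $L_i$ is therefore
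\[
\ell_{ik}=\frac{\sqrt M\,\sigma_k}{\ze_i-\ze_k}\,L_i^{(k-1)}B_{k-1}u_k .
\]
Now $L_i^{(k-1)}$ is a left eigenvector of $T_{k-1}$. Also $\E\,u_ku_k^*=I/M$, and $\E|vu_k|^4\leq2\|v\|^4/M^2$ for a fixed row $v$. Hence
\begin{equation}\label{moments}
\E\big[\ell_{ik}\ovr{\ell_{jk}}\mid\mathcal F_{k-1}\big]=\theta_{ij}^kH_{ij}^{(k-1)},\qquad
\E\big[|\ell_{ik}|^4\mid\mathcal F_{k-1}\big]\leq2\big(\theta_{ii}^kH_{ii}^{(k-1)}\big)^2 .
\end{equation}

Let $\Lambda_{ij}^{(k)}=\prod_{n<l\leq k}(1+\theta_{ij}^l)$. Since $H_{ij}^{(k)}=H_{ij}^{(k-1)}+\ell_{ik}\ovr{\ell_{jk}}$, the sequence $H_{ij}^{(k)}/\Lambda_{ij}^{(k)}$ is a martingale. From \eqref{moments} and $1+2\theta+2\theta^2\leq(1+\theta)^2e^{\theta^2}$ for $\theta\geq0$, we get
\[
\E\big[(H_{ii}^{(k)})^2\mid\mathcal F_n\big]\leq e^\eta\big(\Lambda_{ii}^{(k)}H_{ii}^{(n)}\big)^2 ,
\]
and likewise for $j$. By Cauchy--Schwarz, the $k$th increment of the martingale has conditional mean square, given $\mathcal F_n$, at most
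\[
2\theta_{ii}^k\theta_{jj}^k\,e^\eta\,\frac{\Lambda_{ii}^{(k)}\Lambda_{jj}^{(k)}}{|\Lambda_{ij}^{(k)}|^2}\,H_{ii}^{(n)}H_{jj}^{(n)} .
\]
The quotient is nondecreasing in $k$, because $|1+\theta_{ij}^k|^2\leq(1+\theta_{ii}^k)(1+\theta_{jj}^k)$ by positive semidefiniteness. Summing over $k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lim}]
Set
\[
h_{ij}^N=\frac{L_iL_j^*}{a_N\,g(\ze_i)\ovr{g(\ze_j)}},\qquad h_{ij}^{N,r}=c_rH_{ij}^{(n_r)} .
\]
By Lemma \ref{lem:conc}, $\Lambda_{ii}\Lambda_{jj}/|\Lambda_{ij}|^2\to1$ in probability. Lemmas \ref{lem:conc} and \ref{lem:mart}, together with $|H_{ij}^{(n)}|^2\leq H_{ii}^{(n)}H_{jj}^{(n)}$, then give
\begin{equation}\label{approx}
\frac{h_{ij}^N-h_{ij}^{N,r}}{\big(h_{ii}^{N,r}h_{jj}^{N,r}\big)^{1/2}}\longrightarrow0\quad\text{in probability, in the double limit.}
\end{equation}

For fixed $r$, the matrix $\sqrt M\,T_{n_r}$ converges in distribution to the corresponding corner of $\mathcal T$. If $m<\infty$, this follows from Lemma \ref{lem:points}. If $m=\infty$, we also use that the variables $\sqrt M\,u_j^*u_k$, $j<k$, converge to independent standard complex Gaussians. Every other term in the expansion of \eqref{T} contains at least two such scalar products, and is negligible.

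Eigenvectors depend continuously on a triangular matrix with distinct diagonal entries. So $h^{N,r}$ converges in distribution to the analogous quantity $h^{\infty,r}$ for $\mathcal T$. This holds jointly for finitely many $r$, and jointly with the points and the products $R_j^*R_i$.

Apply \eqref{approx} with two radii and let $N\to\infty$. The case $i=j$ shows that $\log h_{ii}^{\infty,r}$ is Cauchy in probability as $r\uparrow\sqrt m$. The general case then shows the same for $h_{ij}^{\infty,r}$. Thus the limits $h_{ij}^\infty$ exist, and $0<h_{ii}^\infty<\infty$. In particular the denominator in \eqref{approx} is tight in the double limit, so $h^N-h^{N,r}\to0$ in probability. It follows that $h^N\to h^\infty$ in distribution, jointly with the points and the products $R_j^*R_i$.

Finally, $R_j^*R_i$ is the same for every corner that contains the indices $i$ and $j$, and
\[
a_N^{-q}\,\Ov_{i_1j_1\dots i_qj_q}=\prod_{l=1}^qg(\ze_{i_l})\ovr{g(\ze_{j_l})}\;h^N_{i_lj_l}\;R_{j_l}^*R_{i_{l+1}},\qquad
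c_r^{\,q}\,\Ov^{[r]}_{i_1j_1\dots i_qj_q}=\prod_{l=1}^qh^{\infty,r}_{i_lj_l}\;R_{j_l}^*R_{i_{l+1}},
\]
where the second formula uses the right eigenvectors of $\mathcal T$. The theorem follows.
\end{proof}

\end{document}
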